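\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\cl}[1]{\ensuremath{\mathit{#1}}}
\newcommand{\AM}{\cl{AM}}
\newcommand{\MA}{\cl{MA}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\PP}{\cl{PP}}
\newcommand{\SBP}{\cl{SBP}}
\newcommand{\UAM}{\cl{UAM}}
\newcommand{\LAM}{\cl{LAM}}
\newcommand{\SLAM}{\cl{SLAM}}
\newcommand{\IP}{\cl{IP}}
\DeclareMathOperator{\disc}{disc}
\newcommand{\OI}{\{0,1\}}
\newcommand{\deq}{\stackrel{\mathrm{def}}{=}}

\title{A short proof of the discrepancy bound for\\ layered Arthur-Merlin communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

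\begin{document}
\maketitle

\begin{abstract}
\emph{Small-advantage Layered Arthur-Merlin (\SLAM)} is a communication model that lies inside \AM\ and contains \MA, \SBP\ and \UAM.
It was introduced by Gavinsky, who proved that $\SLAM(f)\in\Omega\bigl(\sqrt{\log(1/\disc(f))}\bigr)$ for every total or partial function $f$.

We give a half-page proof of this theorem.
\begin{itemize}
\item The proof estimates a single quantity in two ways: the correlation of $f$ with $N\cdot(2t-N)$, where $N$ is the number of the protocol's rectangles that contain the input and $t$ is the $1$-layer complexity.
It uses no induction, no case analysis and no earlier result.
\item It also removes the square root:
\[
\SLAM(f)~\ge~\frac12\log\frac1{\disc(f)}-2 .
\]
Consequently, the \SLAM-complexity of the inner product function is in $\Theta(n)$.
\end{itemize}
\end{abstract}

\section{Introduction}

An \emph{Arthur-Merlin (\AM)} communication protocol~\cite{BFS86} for a function $f$ is, once an input distribution has been fixed, a family of rectangles whose union approximates $f^{-1}(1)$.
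The rectangles may overlap freely, and this is what makes the model hard to analyse: the wrongly accepted inputs are few, but each of them can be covered so many times that every single rectangle is almost perfectly balanced.
Indeed, Klauck~\cite{K11} has shown that a partial function of low discrepancy can have an efficient \AM-protocol.

One can regain control by restricting the overlaps.
Three results of this kind form the background of the present article.
\begin{itemize}
\item In 2003 Klauck~\cite{K03} gave lower bounds for \emph{Merlin-Arthur (\MA)} protocols.
There the error can be made small compared with the reciprocal of the number of witnesses, so it stays small even when counted with multiplicity.
\item In 2015 G\"o\"os, Pitassi and Watson~\cite{GPW16} introduced \emph{Unambiguous Arthur-Merlin (\UAM)}, where a $1$-input is covered at most once and a $0$-input any number of times.
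Among other things, they proved that \UAM\ obeys the discrepancy bound.
\item In 2018 Gavinsky~\cite{G21} defined \emph{Layered Arthur-Merlin (\LAM)} and its small-advantage version \SLAM.
Here a $1$-input may be covered $t$ times, provided that the soundness error shrinks by a factor of $t$.
The class \SLAM\ contains \MA, \UAM\ and the small-advantage randomised class \SBP.
\end{itemize}

The main theorem of~\cite{G21} states that every $f$, total or partial, satisfies
\begin{equation}\label{m_old}
\SLAM(f)~\in~\Omega\left(\sqrt{\log\frac1{\disc(f)}}\right).
\end{equation}
In Section~\ref{s_main} we derive, directly from the definitions, the stronger inequality
\[
\SLAM(f)~\ge~\frac12\log\frac1{\disc(f)}-2 .
\]
For the \emph{inner product function (\IP)} it is tight up to a constant factor.\footnote{
Kominers and Thaler have recently proved that $\AM(\IP)\in\Omega(\sqrt n)$; we quote their result from Wunderlich~\cite[Section~1.1]{W26}.
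Combined with the simulation of \SLAM\ by \AM\ in~\cite{G21}, it gives the case $f=\IP$ of~\eqref{m_old}.
The general case cannot be obtained through \AM, due to~\cite{K11}.}

\paragraph{Why the proof is short.}
The only earlier proof of~\eqref{m_old} that we know of is the original one.
It distinguishes two cases, according to how many rectangles cover an average wrongly accepted input.
When that number is small, one of the protocol's rectangles is biased.
When it is large, the proof isolates the heavily covered inputs, bounds their mass from below, and applies a lemma on set systems, proved by induction on $t$, to find an intersection of rectangles where those inputs dominate.
For a protocol with $K$ rectangles, $O(\log K)$ of them are intersected, and each step can lose a factor of order $K$ in mass.
This is the source of the square root in~\eqref{m_old}.

We never separate the heavily covered inputs from the rest.
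Instead, an input that is covered $N$ times receives the score $N\cdot(2t-N)$.
A rejected input scores $0$, a rightly accepted one scores at least $t$, and no input scores more than $t^2$, however large $N$ is.
The ratio between $t^2$ and $t$ is precisely what the soundness requirement of \SLAM\ pays for, so the score correlates with $f$.
As the score is quadratic in $N$, an intersection of at most \emph{two} rectangles must be biased.

The ingredients have a history.
The closest predecessor is the bound for \UAM\ in~\cite{GPW16}, which concerns $t=1$; the idea of weighing a protocol's rectangles against their pairwise intersections should be credited to that work.
The inequality $N\cdot(2t-N)\le t^2\cdot\mathbf 1_{N\ge1}$ is the pointwise form of the second-moment bound of Chung and Erd\H{o}s~\cite{CE52} (see also~\cite{DS67}), and applying a polynomial to the number of witnesses is a standard device in the study of counting classes~\cite{FFK94}.
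Our contribution is the observation that this one quadratic handles every \SLAM-protocol, with no loss that depends on $t$.

\section{Preliminaries and definitions}

Logarithms are to base $2$.
We consider functions $f:\OI^n\times\OI^n\to\{0,1,\bot\}$, where the value $\bot$ means ``undefined,'' and we often write $z$ for an input pair $(x,y)$.
An \emph{input distribution} for $f$ is one that gives no mass to $f^{-1}(\bot)$.

A \emph{rectangle} is a set $A\times B$ with $A,B\subseteq\OI^n$, possibly empty.
We identify it with its characteristic function.
The product of two rectangles is then their intersection, which is again a rectangle.

\paragraph{Communication problems.}
Only one concrete function will be needed.

\begin{definition}[\emph{Inner product function, \IP}]
For $x,y\in\OI^n$, put $\IP(x,y)\deq\sum_{i=1}^n x_iy_i \bmod 2$.
\end{definition}

\paragraph{Communication models.}
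The following notions are those of~\cite{G21}; for general background see~\cite{KN97}.

\begin{definition}[\emph{\NP-protocols and their $1$-layer complexity}]
An \NP-protocol is a non-empty family of rectangles $\Pi=\{r_1,\dots,r_K\}$.
It accepts the inputs in $\Pi^{-1}(1)\deq r_1\cup\dots\cup r_K$ and rejects all others.
For an integer $t\ge1$, it has $1$-layer complexity $t$ (as a protocol for $f$) if no element of $f^{-1}(1)$ lies in more than $t$ of the rectangles.
\end{definition}

\begin{definition}[\emph{Small-advantage Layered Arthur-Merlin, \SLAM}]
Let $\mu$ be an input distribution for $f$ and $0<\alpha\le1$.
An \NP-protocol $\Pi$ with $K$ rectangles and $1$-layer complexity $t$ is a \SLAM-protocol for $f$ with respect to $\mu$, of cost $\log(K/\alpha)$, if
\begin{align}
\mu\bigl(\Pi^{-1}(1)\cap f^{-1}(1)\bigr)&~\ge~\alpha\cdot\mu\bigl(f^{-1}(1)\bigr)\quad\text{and}\label{m_compl}\\
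\mu\bigl(\Pi^{-1}(1)\cap f^{-1}(0)\bigr)&~\le~\frac\alpha{2t}\cdot\mu\bigl(f^{-1}(0)\bigr).\label{m_sound}
\end{align}
We write $\SLAM(f)$ for the least $k$ such that every input distribution admits a \SLAM-protocol of cost at most $k$.
All of $K$, $t$ and $\alpha$ may vary with the distribution.
\end{definition}

\begin{definition}[\emph{Layered Arthur-Merlin, \LAM}]
The measure $\LAM(f)$ is obtained in the same way, but with $\alpha$ fixed to $\frac23$ and with cost $\log K$.
\end{definition}

Comparing the two costs gives $\SLAM(f)\le\LAM(f)+\log\frac32$.

\section{\emph{Layered Arthur-Merlin}: two rectangles suffice}\label{s_main}

We first recall the measure in terms of which the bound is stated.

\begin{definition}[\emph{Discrepancy}]
For an input distribution $\mu$, let
\[
\disc_\mu(f)~\deq~\max_r\,\bigl|\mu(r\cap f^{-1}(1))-\mu(r\cap f^{-1}(0))\bigr| ,
\]
the maximum being over all rectangles.
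Let $\disc(f)$ be the minimum of $\disc_\mu(f)$ over all input distributions.
\end{definition}

\begin{theorem}\label{t_main}
Every $f:\OI^n\times\OI^n\to\{0,1,\bot\}$ satisfies
\[
\SLAM(f)~\ge~\frac12\log\frac1{\disc(f)}-2 .
\]
\end{theorem}

This contains~\eqref{m_old}, since $\frac L2-2\ge\frac L4\ge\frac{\sqrt L}2$ for all $L\ge8$.
With it we recover the inclusion $\SLAM\subseteq\PP$ of~\cite{G21}: if $\SLAM(f)$ is poly-logarithmic in $n$, then so is $\log(1/\disc(f))$.

\begin{corollary}\label{cr_IP}
Both $\LAM(\IP)$ and $\SLAM(\IP)$ are in $\Theta(n)$.
\end{corollary}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t_main}]
We bound the correlation of the score with $f$ from below, using the correctness of the protocol, and from above, using the discrepancy.

Let $\mu$ be an input distribution with $\disc_\mu(f)=\disc(f)$, and call this value $\delta$.
For a real-valued function $g$ on the inputs, put
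\[
\Delta(g)~\deq\sum_{z\in f^{-1}(1)}\mu(z)\,g(z)~-\sum_{z\in f^{-1}(0)}\mu(z)\,g(z).
\]
Then $\Delta$ is linear, and $|\Delta(r)|\le\delta$ for every rectangle $r$.
The masses $p_b\deq\mu(f^{-1}(b))$ sum to $1$ and, as the set of all inputs is a rectangle, differ by at most $\delta$.
Hence $p_1\ge\frac{1-\delta}2$ and $p_0\le\frac{1+\delta}2$.

Take any \SLAM-protocol $\{r_1,\dots,r_K\}$ for $f$ with respect to $\mu$, with parameters $t$ and $\alpha$.
Define the functions
\[
N\deq\sum_{i=1}^K r_i
\qquad\text{and}\qquad
q\deq N\cdot(2t-N).
\]
They have the following properties.
\begin{itemize}
\item If $z$ is rejected, then $N(z)=0$, so $q(z)=0$.
\item If $z$ is accepted and $f(z)=1$, then $N(z)\ge1$ and $2t-N(z)\ge t$, so $q(z)\ge t$.
\item For every $z$ we have $q(z)=t^2-(N(z)-t)^2\le t^2$.
\end{itemize}
Together with~\eqref{m_compl} and~\eqref{m_sound}, these give
\begin{equation}\label{m_low}
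\Delta(q)~\ge~t\cdot\alpha p_1-t^2\cdot\frac{\alpha p_0}{2t}
~=~t\alpha\left(p_1-\frac{p_0}2\right)
~\ge~t\alpha\cdot\frac{1-3\delta}4 .
\end{equation}

Now expand $q=2t\sum_i r_i-\sum_{i,j}r_ir_j$.
Every $r_i$ and every $r_ir_j$ is a rectangle, so
\begin{equation}\label{m_up}
\Delta(q)~\le~(2tK+K^2)\cdot\delta~\le~3tK^2\delta .
\end{equation}

Comparing~\eqref{m_low} with~\eqref{m_up} and cancelling $t$, we get
\[
\alpha~\le~12K^2\delta+3\alpha\delta~\le~16K^2\delta .
\]
Thus $(K/\alpha)^2\ge K^2/\alpha\ge1/(16\,\delta)$, and the cost $\log(K/\alpha)$ of the protocol is at least $\frac12\log\frac1\delta-2$.
\end{proof}

\subsection{More about inner product}

To apply the theorem to \IP\ we need the standard estimate of its discrepancy (Lindsey's lemma, see~\cite{KN97}), whose proof we include.

\begin{proof}[Proof of Corollary~\ref{cr_IP}]
The matrix $H=\bigl((-1)^{\IP(x,y)}\bigr)_{x,y}$ satisfies $HH^{\mathsf T}=2^nI$, so its operator norm is $2^{n/2}$.
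For the uniform distribution $\mu$ this gives
\[
\disc_\mu(\IP)~=~\max_{A,B}\,4^{-n}\bigl|\mathbf 1_A^{\mathsf T}H\,\mathbf 1_B\bigr|
~\le~\max_{A,B}\,4^{-n}\cdot2^{n/2}\sqrt{|A|\,|B|}~=~2^{-n/2}.
\]
By Theorem~\ref{t_main}, $\SLAM(\IP)\ge\frac n4-2$, and so $\LAM(\IP)\ge\frac n4-3$.

For the upper bound, take the rectangle $\{x\}\times\{y\mid\IP(x,y)=1\}$ for each $x\in\OI^n$.
These rectangles are disjoint and their union is $\IP^{-1}(1)$.
They form an errorless protocol with $t=1$, whose cost is at most $n$ in either model.
\end{proof}

The corollary is consistent with the \MA-protocol of cost $O(\sqrt n\log n)$ for \IP, due to Aaronson and Wigderson~\cite{AW09}.
The inclusion $\MA\subseteq\LAM$ of~\cite{G21} goes through error reduction, which can square the cost.
Corollary~\ref{cr_IP} shows that, up to logarithmic factors, this increase cannot be avoided.

\section{Conclusions}

The discrepancy bound for layered Arthur-Merlin protocols is a second-moment phenomenon.
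Whatever the number of layers, a biased rectangle can be found among the protocol's own rectangles and their pairwise intersections.
This shortens the proof of Gavinsky's theorem and makes the bound linear in $\log(1/\disc(f))$.

The argument does not answer the following questions.
\begin{itemize}
\item Is $\frac12$ the best possible leading constant in Theorem~\ref{t_main}?
\item How hard is disjointness for \SLAM?
This was asked in~\cite{G21}.
The discrepancy of that function is inverse-polynomial, so Theorem~\ref{t_main} cannot give more than a logarithmic bound.
\end{itemize}

\end{document}
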